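\documentclass[twocolumn]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Embedding the Collapsing Schwarzschild Ideal Fluid Sphere in Six Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fluid sphere of uniform density may rest, oscillate, or collapse to a black hole. For every such motion with pressure between zero and eight times the density, we construct an isometric embedding of the whole spacetime, fluid and vacuum, in six-dimensional Minkowski space. The image is closed and has no corners or self-intersections, and the dimension is the lowest possible. The static Schwarzschild spheres, up to the pressure singularity, and all Oppenheimer--Snyder models are embedded in closed form.
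\end{abstract}

\paragraph{Introduction:}
Our aim is to exhibit the entire history of an ideal fluid sphere, including its collapse, as one surface in a flat space. Harrison \cite{Harrison} embedded Schwarzschild's static sphere of constant density in seven-dimensional Minkowski space and speculated about the manifold of a collapsing star. Kapustin, Ioffe and Paston \cite{KIP} later embedded collapsing dust in seven dimensions, but needed either a second time axis or a corner at the surface of the star. We will use six dimensions and one time axis, and we will allow both pressure and motion.

We therefore seek six functions $y^i$ on the spacetime such that
\begin{equation}
ds^2=-(dy^0)^2+(dy^1)^2+\dots+(dy^5)^2 .
\label{eq:iso}
\end{equation}
Write a spherical metric as $g+r^2d\Theta^2$, where $g$ is two-dimensional and $d\Theta^2$ is the metric of the unit sphere. We always take
\begin{equation}
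(y^3,y^4,y^5)=r\,\omega ,
\label{eq:sphere}
\end{equation}
with $\omega$ the unit vector that specifies the direction. What remains is to find $\vy=(y^0,y^1,y^2)$ in $\mathbb{R}^{1,2}$ with induced metric $h=g-dr^2$. In the vacuum we use Fronsdal's surface \cite{Fronsdal}. In the fluid $h$ is flat, and we use the envelope of the planes tangent to Fronsdal's surface along the edge of the star. Such an envelope usually folds somewhere. The main work is to show that the center of the star is reached before the fold.

\paragraph{The Metric and its Six-Dimensional Embedding:}
We use geometric units with $2m=1$. In the vacuum, $g$ is the metric of the Kruskal plane, which extends
\begin{equation}
g=-F\,dt^2+\frac{dr^2}{F},\qquad F=1-\frac1r .
\end{equation}
The surface of the star follows a smooth timelike curve in this plane, with proper time $\tau\in(\tau_-,\tau_+)$ and areal radius $R(\tau)$. Let $u$ be its unit tangent, $n$ its unit normal pointing into the vacuum, and $\alpha$ its acceleration, so that $\nabla_uu=\alpha n$. Put $U=u(r)=\dot R$ and $\Gamma=n(r)$. Since $|\nabla r|^2=F$ and $\nabla\nabla r=g/(2r^2)$,
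\begin{equation}
\begin{gathered}
\Gamma^2=U^2+1-\frac1R,\\
\dot\Gamma=\alpha U,\qquad \dot U=\alpha\Gamma-\frac1{2R^2}.
\end{gathered}
\label{eq:motion}
\end{equation}

The interior is an ideal fluid with a regular center, whose density $\rho$ is uniform on each comoving slice. These solutions are well known \cite{TW,Bondi}. We need them in the form
\begin{equation}
ds^2=-N^2d\tau^2+Y^2\left(d\chi^2+\sin^2\!\chi\,d\Theta^2\right),
\label{eq:metric}
\end{equation}
where $0\le\chi\le\pi/2$, $\Gamma>-1$, and
\begin{equation}
\begin{aligned}
Y&=\frac{R}{1+\Gamma\cos\chi}, & N&=1-\alpha\sigma,\\
\sigma&=Y\cos\chi, & r&=Y\sin\chi .
\end{aligned}
\label{eq:YN}
\end{equation}
To obtain this form, recall that a uniform sphere moves without shear \cite{Misra}. One comoving coordinate $\chi$ therefore makes every slice conformal to a hemisphere. The momentum constraint makes the expansion uniform on each slice. The Hamiltonian constraint and the regular center then give the slice constant curvature, so $1/Y$ is an affine function of $\cos\chi$. Isotropy of the pressure makes the spatial Hessian of $N$ pure trace, so $N/Y$ is also affine in $\cos\chi$. The four coefficients are fixed by the junction conditions $N=1$, $Y=R$, $\partial_\chi r=R\Gamma$ and $\partial_\chi N=R\alpha$ at $\chi=\pi/2$. The Hamiltonian constraint and Euler's equation now give
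\begin{equation}
\rho=\frac{3}{8\pi R^3},\qquad p=\rho\left(\frac1N-1\right).
\end{equation}

Note that $Y=R-\Gamma\sigma$. The depth $\sigma$ increases from $0$ at the surface to $\sigma_c=R/(1+\Gamma)$ at the center, where $N$ has the value $N_c=1-\alpha\sigma_c$. Constant $R$ gives Schwarzschild's ideal fluid metric, and $\alpha=0$ gives the Oppenheimer--Snyder models \cite{OS}. We allow any motion that meets three conditions.
\begin{enumerate}
\item[(a)] The pressure is finite and nonnegative: $\alpha\ge0$ and $N_c>0$.
\item[(b)] Whenever $R<9/8$, which is inside the static limit $9m/4$, we have $p\le8\rho$, that is, $N_c\ge1/9$.
\item[(c)] The history is complete: at each end $\tau_\pm$, either the proper time $\int N_c\,d\tau$ of the center diverges, or $\tau_\pm$ is finite and $R\to0$.
\end{enumerate}
Conditions (a) and (b) hold, in particular, whenever $0\le p\le\rho$.

Let $q=r^2+r+1$. Fronsdal \cite{Fronsdal} showed that the Kruskal plane with the metric $h$ is isometric to the surface $\cF\subset\mathbb{R}^{1,2}$ given by
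\begin{equation}
\begin{gathered}
(y^1)^2-(y^0)^2=4F(r),\\
y^2=Z(r)=\int_1^r\sqrt{q/r^3}\;dr .
\end{gathered}
\label{eq:fronsdal}
\end{equation}
This is our embedding in the vacuum. The function $Z$ is increasing and concave, and maps $(0,\infty)$ onto the real line. Also $dF/dZ=(rq)^{-1/2}\ne0$. Thus $\cF$ is a closed analytic surface, horizons included.

Let $\vx(\tau)$ be the curve traced on $\cF$ by the surface of the star, and let $\vu$ and $\vn$ be the images of $u$ and $n$. Define
\begin{equation}
\mu=\frac{r^2+2r+3}{q},\qquad \lambda=1-\mu F=\frac{3}{rq}.
\end{equation}
Along the curve these are evaluated at $r=R(\tau)$, and we put
\begin{equation}
\begin{aligned}
D&=1+\mu U^2=\lambda+\mu\Gamma^2,\\
S^2&=D^2-\mu^2U^2\Gamma^2=D+\lambda\mu U^2 ,
\end{aligned}
\label{eq:DS}
\end{equation}
with $S>0$. Since $\mu>1$ and $\lambda>0$, we have $S^2\ge D\ge1$ and $D>\Gamma^2$.

To place the fluid event at time $\tau_0$ and depth $\sigma$, solve the linear equations
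\begin{equation}
\begin{aligned}
\dot A&=1-\alpha B+\frac{U}{2R}A, & A(\tau_0)&=0,\\
\dot B&=-\Big(\alpha+\frac{\Gamma}{2R}\Big)A, & B(\tau_0)&=\sigma,
\end{aligned}
\label{eq:AB}
\end{equation}
and form
\begin{equation}
G(\tau)=DA+\mu U\Gamma B .
\end{equation}
Let $\tau_*$ be the first zero of $G$ after $\tau_0$ if $G(\tau_0)<0$, the last zero before $\tau_0$ if $G(\tau_0)>0$, and $\tau_0$ itself otherwise. With $b=B/D$ at $\tau_*$, the embedding functions are
\begin{equation}
\begin{gathered}
\vy=\vx(\tau_*)-b\,\vw(\tau_*),\\
\vw=D\,\vn-\mu U\Gamma\,\vu .
\end{gathered}
\label{eq:embedding}
\end{equation}

Our result is the following. \emph{Under conditions (a)--(c), Equations \ref{eq:sphere}, \ref{eq:fronsdal} and \ref{eq:embedding} embed the entire spacetime isometrically as a closed submanifold of $\mathbb{R}^{1,5}$. The embedding is $C^\infty$ in the fluid and in the vacuum. Across their interface it is $C^1$, with locally Lipschitz first derivatives.} The next three sections give the proof.

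\paragraph{Range of Validity:}
We first show that $\tau_*$ exists for every event in the fluid and depends smoothly on the event. Set
\begin{equation}
C=R-UA-\Gamma B,\quad \Phi=C^2-B^2+A^2 .
\end{equation}
Equations \ref{eq:motion} and \ref{eq:AB} give
\begin{equation}
\begin{gathered}
\dot C=\frac{A}{2R},\qquad \dot\Phi=3A,\\
G=A+\mu U(R-C).
\end{gathered}
\label{eq:CPhi}
\end{equation}
At $\tau_0$ we have $C=Y>0$ and $\Phi=r^2$, where $Y$ and $r$ belong to the chosen event.

Reversing time changes the signs of $U$, $A$ and $G$, so it suffices to find $\tau_*$ when $G(\tau_0)<0$. In that case $\sigma>0$ and $\dot A(\tau_0)=N>0$. Let $(\tau_0,\tau_1)$ be the largest interval on which $A>0$, $B>0$ and $G<0$. By Equations \ref{eq:DS} and \ref{eq:CPhi}, on this interval $U\Gamma<0$ and
\begin{equation}
|A|\le B,\qquad C\ge Y,\qquad \Phi\ge r^2 .
\label{eq:between}
\end{equation}

Suppose that $\tau_1<\tau_+$. Since $|\dot B|$ is at most a constant times $B$, we have $B(\tau_1)>0$. If $A(\tau_1)$ were zero, $\Phi\ge0$ would give $B\le C=R-\Gamma B$ there. Then $B\le\sigma_c$ and $\dot A(\tau_1)\ge N_c>0$, which is impossible because $A$ was positive just before. Hence $G(\tau_1)=0$ and $\tau_*=\tau_1$.

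Suppose instead that $\tau_1=\tau_+$. The sign of $U$ is constant, and each sign leads to a contradiction.

If $U>0$, then $\tau_+=\infty$ by (c). Here $\Gamma$ is negative and nondecreasing, so $1/R\ge1-\Gamma(\tau_0)^2>0$. Then $\dot U\le-1/(2R^2)$ stays below a negative constant, and $U$ cannot remain positive.

If $U<0$, then $G<0$ gives $R>C\ge Y$. So $R$ stays between two positive bounds, and $\int N_c\,d\tau=\infty$ by (c). Here $\Gamma$ is positive and nonincreasing, so $U$ is bounded. Since $C$ is bounded, $\int A\,d\tau=\int 2R\,dC$ is finite. From $\Phi\ge0$ we get $B\le C+A$, or
\[
(1+\Gamma)B\le R+(1-U)A .
\]
Together with $\alpha<(1+\Gamma)/R$, this gives $\dot A\ge N_c-\mathrm{const}\cdot A$. Integrating shows that $A\to\infty$ as $\tau\to\tau_+=\infty$, although $\int A\,d\tau$ is finite.

Thus $\tau_*$ always exists, and the inequalities (\ref{eq:between}) hold between $\tau_0$ and $\tau_*$, in whichever order these lie. At $\tau_*$ we have $b\ge0$ and
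\begin{equation}
A=-\mu U\Gamma b,\quad B=Db,\quad C=R-\Gamma b .
\label{eq:atzero}
\end{equation}
Moreover $b>0$ if $\sigma>0$. From $C>0$ and $\Phi\ge r^2$ we obtain
\begin{equation}
C^2\ge r^2+S^2b^2,\qquad b\le\frac{R}{\Gamma+S}.
\label{eq:bound}
\end{equation}

We now prove that $\dot G(\tau_*)>0$. This is the statement that the envelope has not yet folded. Differentiating the last of Equations \ref{eq:CPhi},
\[
\dot G=\dot A+(\mu'U^2+\mu\dot U)(R-C)+\mu U(U-\dot C).
\]
By Equation \ref{eq:atzero} this becomes $\dot G(\tau_*)=D-bQ$, where
\begin{equation}
\begin{aligned}
Q&=\lambda\alpha+\frac{\Gamma}{2R}\Big(\frac{\mu}{R}-\nu U^2\Big),\\
\nu&=2R\mu'+\mu^2-\mu\\
&=(6+5R-4R^2-R^3)/q^2 .
\end{aligned}
\end{equation}
In view of the bound on $b$, it is enough to show that $\Delta=D(\Gamma+S)-RQ$ is positive. Substitute $\alpha R=(1-N_c)(1+\Gamma)$ and $1/R=1+U^2-\Gamma^2$. The result is $\Delta=(1+\Gamma)\Delta_1+\Delta_2$, with
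\begin{equation}
\begin{aligned}
\Delta_1&=\lambda N_c+\tfrac12\mu\Gamma(3\Gamma-1),\\
\Delta_2&=D(S-1)-\tfrac12\Gamma(\mu-\nu)U^2 .
\end{aligned}
\end{equation}
Both polynomials
\[
\begin{aligned}
(2\mu-\nu)q^2&=2R^4+7R^3+16R^2+5R,\\
(\mu+2\nu)q^2&=(R^2-1)^2+R^3+15R+14
\end{aligned}
\]
are positive, so $\kappa=1-\nu/\mu$ lies between $-1$ and $3/2$. With $z=\sqrt D$ we have $\mu U^2=z^2-1$, and therefore
\begin{equation}
\Delta_2\ge(z-1)\left[z^2-\tfrac12\Gamma\kappa(z+1)\right].
\end{equation}

If $\Gamma>2/3$, then $z\ge\Gamma$ gives
\[
\Delta_2\ge\tfrac14\Gamma(z-1)(z-3)\ge-\tfrac14\Gamma ,
\]
while $\Delta_1>\Gamma/2$. So $\Delta>0$.

If $-1<\Gamma\le2/3$, then $\Gamma\kappa\le1$, so $\Delta_2\ge0$. Plainly $\Delta_1>0$ unless $0<\Gamma<1/3$. In that range Equation \ref{eq:motion} forces $R<9/8$. Then $N_c\ge1/9$ by (b), and
\[
\frac{\lambda}{\mu}=\frac{3}{R(R^2+2R+3)}>\frac38 .
\]
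Since $\frac12\Gamma(1-3\Gamma)\le1/24$, we again have $\Delta_1>0$ and $\Delta>0$.

Hence $G$ crosses zero upward at $\tau_*$, and it has no other zero between $\tau_0$ and $\tau_*$. For nearby events our rule therefore selects the zero supplied by the implicit function theorem, also when $\tau_*=\tau_0$. So $\tau_*$, $b$ and $\vy$ are smooth functions of $(\tau_0,\sigma)$, up to both the surface and the center. Because $\sigma$ and $r\omega$ are smooth on the hemisphere, all six embedding functions are smooth at the center.

\paragraph{The Induced Metric:}
We need the connection and the second fundamental form of $\cF$. From $h=g-dr^2$ and $h(\nabla r,\cdot)=dr/r$, the two Levi-Civita connections are related by
\[
\nabla^h_VW=\nabla_VW-\frac{g(V,W)}{2r}\,\nabla r .
\]
The second fundamental form is proportional to the Hessian of the defining function $(y^1)^2-(y^0)^2-4F$, with $F$ regarded as a function of $Z$. On $\cF$, half of this Hessian is
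\[
h-(1+2F_{ZZ})\,Z'^2dr^2=g-\mu\,dr^2 ,
\]
because $2F_{ZZ}Z'^2=-(3r^2+2r+1)/(r^3q)$. Along the curve, $\nabla r=\Gamma n-Uu$. So for a suitably scaled normal $\ve$ to $\cF$,
\begin{equation}
\begin{aligned}
\dot\vx&=\vu,\\
\dot\vu&=\alpha\vn+\frac{\Gamma\vn-U\vu}{2R}+D\,\ve,\\
\dot\vn&=\alpha\vu+\mu U\Gamma\,\ve .
\end{aligned}
\label{eq:frame}
\end{equation}
Let $\vX(\tau)=\vx-A\vu-B\vn$. Equations \ref{eq:AB}, \ref{eq:atzero} and \ref{eq:frame} give
\begin{equation}
\dot\vX=-G\,\ve,\qquad \vy=\vX(\tau_*).
\label{eq:roll}
\end{equation}

Now solve Equations \ref{eq:frame} without their $\ve$ terms in the plane $\mathbb{R}^{1,1}$, and call the solution $\bar\vx,\bar\vu,\bar\vn$. Choose $\bar\vu,\bar\vn$ to have the same inner products as $\vu,\vn$ at one time. The two sets of inner products obey the same linear equations, so they agree at all times. There is thus an affine isometry $L_\tau$ from $\mathbb{R}^{1,1}$ to the tangent plane of $\cF$ at $\vx(\tau)$ that removes the bars.

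The calculation that gave Equation \ref{eq:roll} shows that $\bar\vx-A\bar\vu-B\bar\vn$ is constant in $\tau$. Hence
\[
\vX(\tau)=L_\tau\vP,\qquad \vP=\bar\vx(\tau_0)-\sigma\bar\vn(\tau_0).
\]
Since $\dot\vX(\tau_*)=0$, the variation of $\tau_*$ contributes nothing to $d\vy$. Therefore $\vy$ and $\vP$ induce the same metric. We have
\[
\begin{aligned}
d\vP&=N\bar\vu\,d\tau_0-\bar\vn\,d\sigma,\\
dY&=NU\,d\tau_0-\Gamma\,d\sigma ,
\end{aligned}
\]
and so this metric is
\begin{equation}
-N^2d\tau_0^2+d\sigma^2-dY^2 .
\end{equation}
Equation \ref{eq:sphere} adds $dr^2+r^2d\Theta^2$. As $d\sigma^2+dr^2=dY^2+Y^2d\chi^2$, the sum is exactly Equation \ref{eq:metric}.

At $\sigma=0$ we have $\tau_*=\tau_0$, $\vy=\vx$ and $\partial_\sigma\vy=-\vn$. Along the outward unit normal $R^{-1}\partial_\chi$, the derivative of $\sigma$ is $-1$ and that of $r$ is $\Gamma$. The values and normal derivatives of all six functions therefore agree with those on the vacuum side. Both sides are smooth up to the interface, so the first derivatives are continuous and locally Lipschitz in Gaussian normal coordinates.

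\paragraph{Absence of Crossings and Boundaries:}
It remains to show that the map is one-to-one and proper. A fluid world line, $\chi=\mathrm{const}$, traces a timelike curve $\vy$ in $\mathbb{R}^{1,2}$. On the other hand $\vw$ is spacelike, since its square is $S^2-\Gamma^2$. By Equation \ref{eq:embedding}, $d\tau_*/d\tau_0$ cannot vanish along a world line. It equals $1$ at the surface, so it is positive everywhere. Likewise all the world lines are future directed, and along them
\begin{equation}
dy^0\ge N\,d\tau_0\ge N_c\,d\tau_0 .
\label{eq:time}
\end{equation}

We claim that $\tau_*\to\tau_+$ as $\tau_0\to\tau_+$ on each world line. Otherwise $\tau_*$ stays below some $T<\tau_+$, and $\vy$ stays bounded by (\ref{eq:bound}). By (\ref{eq:time}) and (c), $\tau_+$ is then finite and $R\to0$. Increase $T$ so that $R<1/2$ on $[T,\tau_+)$. There $U\le-(2R)^{-1/2}$, so $\int d\tau/R$ is finite. Also $\Gamma$ is nonincreasing, so $\Gamma$ and $\alpha R$ are bounded. Finally, (b) gives
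\[
\dot\sigma_c/\sigma_c=N_c\,U/R\le U/(9R),
\]
so $\sigma_c\to0$. On $[T,\tau_0]$ we have $|A|\le B$, and hence $|\dot B|\le\mathrm{const}\cdot B/R$. Gronwall's inequality bounds $|A|$ and $B$ there by a fixed multiple of $\sigma_c(\tau_0)$. As $\tau_0\to\tau_+$, both tend uniformly to zero on any fixed interval $[T,T']$ with $T'<\tau_+$. But then Equation \ref{eq:AB} makes $\dot A$ tend uniformly to $1$ on that interval, a contradiction. The same argument applies at $\tau_-$.

It follows that $(\tau_*,\chi)$ are global coordinates for the fluid, ranging over $(\tau_-,\tau_+)\times[0,\pi/2]$. At fixed $\tau_*$, the function $b$ is strictly monotonic in $\chi$, because $\vy$ has rank two for $\chi>0$.

Suppose that $(\tau_*,\chi)$ and $(\tau_*',\chi')$ have the same image $\vy$, and consider the image of $(\tau_*,\chi')$. Its separation from the first is spacelike and nonzero, unless $\chi=\chi'$. Its separation from the second is timelike, unless $\tau_*=\tau_*'$. These separations are the same vector, so both equalities hold. Equation \ref{eq:sphere} then recovers the direction when $r>0$, and the fluid does not cross itself.

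Nor does the fluid cross the vacuum, where $y^2=Z(r)$. Beneath the surface $b>0$, so the concavity of $Z$ and (\ref{eq:bound}) give
\begin{equation}
\begin{aligned}
y^2&=Z(R)+(C-R)\,Z'(R)\\
&\ge Z(C)>Z(r),
\end{aligned}
\label{eq:height}
\end{equation}
with $R$ and $C$ taken at $\tau_*$.

The map is proper on the vacuum, because by (c) the vacuum and its boundary occupy a closed part of $\cF$. In the fluid, let $\tau_0\to\tau_\pm$. If $\int N_c\,d\tau$ diverges, then $y^0\to\pm\infty$ uniformly in $\chi$, by (\ref{eq:time}). Otherwise $R(\tau_*)\to0$ uniformly in $\chi$, and $S\ge\sqrt\lambda\to\infty$. Now
\[
C-R=-\Gamma b\le \frac{R}{S-1},
\]
while $Z\sim-2R^{-1/2}$ and $RZ'\sim R^{-1/2}$. Equation \ref{eq:height} shows that $y^2\to-\infty$ uniformly. The map is therefore a proper, one-to-one immersion, which completes the proof.

\paragraph{Visualization:}
Each point of the surface $\vy$ stands for a sphere of radius $r$. To build this surface, cut $\cF$ along the path of the star's edge and keep the vacuum side. Then attach a flat sheet tangentially along the cut. The sheet bends without stretching, and it is ruled by straight segments in the directions $-\vw$. Each segment runs from the edge of the star to its center.

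For a static star, $\tau_*=\tau_0=\Gamma t$ and $b=\sigma$, and the sheet is a cone:
\begin{equation}
\begin{aligned}
y^0&=2f\sinh(t/2),\\
y^1&=2f\cosh(t/2),\\
y^2&=Z(R)-\Gamma Z'(R)\,\sigma .
\end{aligned}
\label{eq:cone}
\end{equation}
Here $f=\Gamma-\sigma/(2R^2)$ is Schwarzschild's lapse function, which equals $(3\Gamma-1)/2$ at the center. For $\Gamma>1/3$ the star ends short of the vertex, and (a)--(c) hold however large the pressure. At $\Gamma=1/3$, or $R=9m/4$, the center arrives at the vertex. The pressure singularity is the tip of the cone.

Equation \ref{eq:cone} induces $-f^2dt^2+(1-\Gamma^2)\,d\sigma^2$, so it continues to solve Equation \ref{eq:iso} for all $|\Gamma|<1$. In terms of the isotropic radius $R_0$ of the star, $\Gamma=(2R_0-m)/(2R_0+m)$. These functions are thus real for every $R_0>0$, including the range $R_0<m/4$ in which those of \cite{Harrison} are not.

For dust, $\alpha=0$ and $\Gamma$ is constant. The star is bound, marginally bound or unbound according as $\Gamma<1$, $\Gamma=1$ or $\Gamma>1$. Equations \ref{eq:AB} integrate to
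\[
A=\sqrt R\int_{\tau_0}^{\tau}\frac{d\tau}{\sqrt R},\qquad B=\sigma-\frac{\Gamma A^2}{4R},
\]
and $C=Y+A^2/(4R)$. If we use $(\tau_*,b)$ as coordinates, nothing is left to solve. Write $y^\pm=y^1\pm y^0$ and $x^\pm=x^1\pm x^0$, so that $|x^\pm|=2|F|^{1/2}e^{\pm t/2}$. Orient $t$ so that $u(t)=\Gamma/F$ and $n(t)=U/F$. Then every Oppenheimer--Snyder interior is given by
\begin{equation}
\begin{aligned}
y^\pm&=x^\pm\Big[1-\frac{b}{2F}\Big(\frac{\Gamma}{R^2}\pm\lambda U\Big)\Big],\\
y^2&=Z(R)-\Gamma Z'(R)\,b,\\
r^2&=(R-\Gamma b-\epsilon b^2)^2-(Db+\Gamma\epsilon b^2)^2 ,
\end{aligned}
\label{eq:dust}
\end{equation}
where $\epsilon=\mu^2U^2\Gamma^2/(4R)$ and all coefficients are taken on the surface at $\tau_*$. The parameter $b$ runs from zero to the positive root of
\[
(1+\Gamma)\,\epsilon b^2+(\Gamma+D)\,b=R .
\]
The pole at $F=0$ is only apparent, as Equation \ref{eq:embedding} shows.

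The two pictures can be joined. Take a static star with $\Gamma>1/3$, and lower its pressure smoothly to zero in a time so short that $R$ stays above $9m/4$. Conditions (a)--(c) hold. The sheet begins as the cone (\ref{eq:cone}), follows the edge of the star across the horizon, and ends as the surface (\ref{eq:dust}), descending to $y^2=-\infty$.

\paragraph{Other Embeddings:}
The closest earlier work is that of Kapustin, Ioffe and Paston \cite{KIP}, who gave three embeddings of a dust ball (see also \cite{KP}). The first, for marginally bound dust, has seven dimensions, two of them timelike. The second, for bound dust, lies in $\mathbb{R}^{1,6}$, but it has a corner at the interface and does not extend to large $r$. The third is a global $C^1$ embedding in $\mathbb{R}^{1,5}$ of the one ball whose greatest radius equals $2m$, so that it never emerges from the horizon. This is the case $\Gamma=0$ of Equation \ref{eq:dust}, in which the sheet is a cylinder. The idea of attaching a moving interior to Fronsdal's surface is theirs.

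Other ingredients are also known. The flatness of $h$ in the fluid expresses the five-dimensional embedding of conformally flat ideal fluids \cite{Stephani}. The envelope of tangent planes along a curve is a classical developable surface \cite{doCarmo}. Equation \ref{eq:cone} has the hyperbolic form that appears in Paston and Sheykin's classification of symmetric vacuum embeddings \cite{PS}. M\"uller and S\'anchez \cite{MS} proved that every smooth globally hyperbolic spacetime embeds in some Minkowski space, but their proof uses Nash's theorem and many more dimensions.

Six dimensions cannot be reduced to five, as Kasner showed \cite{Kasner}. The same short argument shows that Harrison's isochronal condition, $y^0=t$, cannot be kept in six. For a smooth hypersurface in a flat space, the Gauss equation gives the curvature forms as $\Omega_{ij}=\pm k_i\wedge k_j$ for certain one-forms $k_i$. Hence $\Omega_{01}\wedge\Omega_{23}=-\Omega_{02}\wedge\Omega_{13}$. For a static spherical metric this is Karmarkar's condition \cite{Karmarkar} on the sectional curvatures,
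\begin{equation}
K_{01}K_{23}=K_{02}K_{13},
\label{eq:karmarkar}
\end{equation}
where $0$ and $1$ denote the $t$ and $r$ directions. The vacuum has $K_{01}=K_{23}=r^{-3}$ and $K_{02}=K_{13}=-r^{-3}/2$, which violates it.

An isochronal embedding in $\mathbb{R}^{1,5}$ would make $dt^2/r+dr^2/F+r^2d\Theta^2$ the metric of a hypersurface in $\mathbb{R}^5$. For this metric $K_{23}$ and $K_{13}$ are unchanged, while
\[
K_{01}=\frac{1/r-3F}{4r^2},\qquad K_{02}=\frac{F}{2r^2}.
\]
Equation \ref{eq:karmarkar} then holds only at $r=3/2$. Thus, among embeddings that are smooth in the vacuum, seven dimensions are the fewest for an isochronal one and six are the fewest in general. Neither statement assumes that the embedding is symmetric.

The continuity at the interface is also the best possible. If an embedding were smooth on each side and $C^2$ across the interface, the Gauss equation would make the scalar curvature continuous. In fact it jumps by $8\pi\rho$.

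\paragraph{Conclusion:}
Schwarzschild's fluid sphere, its oscillations and its collapse all fit in the same six-dimensional Minkowski space that the vacuum alone requires. The embedded manifold of a collapsing star has no edge and no corner. Its curvature singularity is still present, but it lies at infinity in the flat space.

The construction does need some restriction like (b). At a bounce, where $U=0$, the value of $\dot G$ at the center is $\Delta_1$. This is negative if $0<\Gamma<1/3$ and the pressure is high enough, and the sheet then folds inside the star. We have not decided whether such stars, or moving stars of nonuniform density, have other global embeddings in six dimensions.

\end{document}
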